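\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}

\title[A short proof of quantum ergodicity]{A short proof of quantum ergodicity for large equilateral quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
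Consider equilateral quantum graphs built on regular expanders with few short cycles. Ingremeau, Sabri and Winn proved that their eigenfunctions are quantum ergodic in each band of absolutely continuous spectrum of the limiting tree. We give a short self-contained proof under the same hypotheses, including the version for integral operators. Fixing the position along the edges leaves discrete observables that do not depend on the energy. Their variance is then controlled by one trace estimate and the Cauchy--Schwarz inequality, with no time averaging and no invariance property of the variance.
\end{abstract}

\maketitle

\section{Introduction}

A quantum ergodicity theorem states that most eigenfunctions of an operator are spread out in space. The model is the theorem of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Shn,Zel,CdV} on high-energy eigenfunctions of a compact manifold with ergodic geodesic flow. On a fixed quantum graph, the analogous statement generically fails \cite{CdV15}. Ingremeau, Sabri and Winn \cite{ISW} showed that it is restored when the energy stays in a bounded interval and the graph runs through a sequence of equilateral regular expanders converging to a tree. Our purpose is to give a simpler proof of their theorem.

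We first review the existing arguments.

For the adjacency matrix of a regular graph, quantum ergodicity is due to Anantharaman and Le Masson \cite{ALM}, who used a pseudodifferential calculus on the tree. Brooks, Le Masson and Lindenstrauss \cite{BLL} found a shorter proof for multiplication operators. They propagate the observable with Chebyshev polynomials and estimate the Hilbert--Schmidt norm of its time average.

Anantharaman \cite{A} gave three more proofs, valid for all operators of finite range. The shortest of them, also presented in \cite[\S 2]{AS}, takes place in a graded space of functions on paths. A first Ces\`aro average writes the observable approximately as a divergence. A commutator identity shows that the variance of a divergence is invariant under lengthening of the paths. A second Ces\`aro average then gains from orthogonality.

On a quantum graph, integration over the edges produces discrete observables that depend on the energy. To handle them, the proof in \cite{ISW} introduces non-backtracking eigenfunctions and a second quantum variance. It establishes a Hilbert--Schmidt bound for energy-dependent kernels by polynomial approximation, and then appeals to the averaging estimates of \cite{A}. The theorem was extended to graphs that need not be regular or equilateral in \cite{AISW}, by a considerably longer argument.

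More recently, off-diagonal matrix elements have been studied by Hippi \cite{Hip} on large hyperbolic surfaces and by Bordenave, Letrouit and Sabri \cite{BLS} on Schreier graphs. The latter deduce quantum ergodicity from quantum mixing, using traces and resolvent approximations. Their general theorems either restrict the class of observables or assume strong convergence of the graphs.

The present proof rests on two observations. The first is that one should integrate over the edges last. At a fixed position along the edges, the energy enters only through four bounded scalars, and the discrete observables do not depend on it.

The second concerns the discrete problem itself. Let $(\phi_j)$ be an orthonormal eigenbasis of the adjacency matrix $\cA$, with eigenvalues $\mu_j$, and let $M$ be a centered observable. The variance of $M$ is at most the mass that the positive measure
\[
\frac1N\sum_{j,j'}|\langle\phi_j,M\phi_{j'}\rangle|^2\,\delta_{(\mu_j,\mu_{j'})}
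\]
gives to the diagonal. The coefficients of this measure in the orthonormal polynomials $P_n$ of the tree are the traces $\frac1N\Tr(M^*P_m(\cA)MP_n(\cA))$. On an expander they are, in the limit, exponentially small in $m+n$. So the measure asymptotically has an $L^2$ density, and the diagonal carries no mass.

The passage through off-diagonal elements and traces is shared with \cite{BLS}, the closest earlier work in this respect. The expression of correlations on a tree through non-backtracking walks appears in \cite{BSV,BGHV} and in \cite{BLL}, and Lemma~\ref{lem:trace} is a computation of that kind. The spectral gap of the non-backtracking operator is known from \cite{ALM,BLL}; we prove it here without diagonalizing the operator. The relations between metric and discrete graphs are classical \cite{Car,Pan}. What we contribute is the reduction at fixed position, and the square-summability argument that replaces the averaging schemes. Apart from textbook material, we quote only Carlson's description of the spectrum of the tree and the Kesten--McKay law.

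Section~\ref{sec:results} contains the setting and the statements. Section~\ref{sec:relations} relates the metric graph to the discrete one. The main theorem is proved in Section~\ref{sec:proof}, and integral operators are treated in Section~\ref{sec:integral}. The Green's function of the tree is computed in Appendix~\ref{app}.

\section{Presentation of the results}\label{sec:results}

\subsection{Background on quantum graphs}

Fix $q\ge2$, $L>0$, $\alpha\in\R$ and a real potential $U\in L^\infty(0,L)$ with $U(L-x)=U(x)$. Let $G=(V,E)$ be a simple $(q+1)$-regular graph, either finite or equal to the tree $\T_q$, and let $\cA$ be its adjacency matrix. A \emph{bond} is a directed edge $b=(b^-,b^+)$, and $\hat b$ denotes its reversal. For $k\ge1$, let $B_k$ be the set of non-backtracking paths $p=(p_0,\dots,p_k)$, and put $B=B_1$. When $p\in B_k$ is given, we write $b_1=(p_0,p_1)$ and $b_k=(p_{k-1},p_k)$ for its first and last bonds.

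Giving every edge the length $L$ defines a metric graph $\mathbf G$, denoted by $\mathbf T_q$ for the tree. Let $x_b$ be the point of $b$ at distance $x\in[0,L]$ from $b^-$, and write $\psi_b(x)=\psi(x_b)$. The self-adjoint operator $H_{\mathbf G}$ on $L^2(\mathbf G)$ acts by $\psi_b\mapsto-\psi_b''+U\psi_b$. The functions in its domain are $W^{2,2}$ on the edges, are continuous at the vertices, and satisfy
\begin{equation}\label{e:kirchhoff}
\sum_{b:\,b^-=v}\psi_b'(0)=\alpha\psi(v)\qquad(v\in V).
\end{equation}
Scalar products are antilinear in the first variable.

For $\gamma\in\C$, let $C_\gamma$ and $S_\gamma$ be the solutions of
\begin{equation}\label{e:ode}
-u''+Uu=\gamma u\qquad\text{on }[0,L]
\end{equation}
with $C_\gamma(0)=S_\gamma'(0)=1$ and $C_\gamma'(0)=S_\gamma(0)=0$. They are jointly continuous in $(\gamma,x)$, and real when $\gamma$ is real. Set
\[
c(\gamma)=C_\gamma(L),\qquad s(\gamma)=S_\gamma(L),\qquad w(\gamma)=(q+1)c(\gamma)+\alpha s(\gamma).
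\]

\subsection{Spectral theory on the infinite tree}

Carlson \cite{Car} proved that
\[
\sigma_{\mathrm{ac}}(H_{\mathbf T_q})=\{\lambda\in\R:|w(\lambda)|\le2\sqrt q\},
\]
and that $s$ does not vanish on this set. Throughout the paper, $I$ is a nonempty open interval \emph{in a fixed band}, meaning that $\overline I\subset\sigma_{\mathrm{ac}}(H_{\mathbf T_q})$ and $w$ is injective on $I$. Such an interval is bounded, because the spectrum is bounded below and the zeros of $s$ (the Dirichlet eigenvalues of an edge) tend to $+\infty$. Moreover, $w(I)$ is an open interval, so it lies in $(-2\sqrt q,2\sqrt q)$.

Let $\cG^\gamma$ be the kernel of $(H_{\mathbf T_q}-\gamma)^{-1}$, and let $o$ be a vertex of the tree. For $\lambda\in I$, $k\ge1$ and $x,y\in[0,L]$, define
\[
\kappa_\lambda=\frac1{s(\lambda)^2}\int_0^L\Big((q+1)S_\lambda(x)^2+w(\lambda)S_\lambda(L-x)S_\lambda(x)\Big)\dd x,
\]
\[
\Psi_{\lambda,k}(x,y)=\frac1{2\kappa_\lambda}\,\frac{\Im\cG^{\lambda+\ii0}(x_{b_1},y_{b_k})}{\Im\cG^{\lambda+\ii0}(o,o)},\qquad\Psi_\lambda(x)=2\Psi_{\lambda,1}(x,x).
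\]
Here $b_1,b_k$ are the first and last bonds of any non-backtracking path of length $k$ in $\T_q$. Lemmas~\ref{lem:eigen} and~\ref{lem:green} show that these quantities are well defined.

\subsection{Statement of the theorems}

Let $G_N=(V_N,E_N)$ be finite $(q+1)$-regular graphs with $|V_N|=N\to\infty$. We make the two assumptions of \cite{ISW}.

\medskip

\textbf{(EXP)} The graphs are expanders: they are connected, and there is $\beta\in(0,1)$ such that the spectrum of $\cA/(q+1)$ on $G_N$ lies in $[-1+\beta,1-\beta]\cup\{1\}$ for all $N$.

\medskip

\textbf{(BST)} For each $R$, the ball of radius $R$ around $v$ is a tree for all but $o(N)$ vertices $v\in V_N$.

\medskip

Let $(\psi_j)$ be any orthonormal basis of eigenfunctions of $H_{\mathbf G_N}$, with eigenvalues $\lambda_j$, and let $N(I)=\#\{j:\lambda_j\in I\}$. The eigenfunctions, the eigenvalues and the observables below all depend on $N$. The following are Theorems 2.1--2.3 of \cite{ISW}, the second being the main theorem.

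\begin{thm}\label{thm:const}
Assume \emph{\textbf{(EXP)}} and \emph{\textbf{(BST)}}. Let $a:E_N\to[-1,1]$, regarded as a function on $\mathbf G_N$ that is constant on each edge. Then
\[
\lim_{N\to\infty}\frac1{N(I)}\sum_{\lambda_j\in I}\Big|\langle\psi_j,a\psi_j\rangle-\frac1{|E_N|}\sum_{e\in E_N}a(e)\Big|^2=0.
\]
\end{thm}

\begin{thm}\label{thm:main}
Assume \emph{\textbf{(EXP)}} and \emph{\textbf{(BST)}}. Let $f$ be a measurable function on $\mathbf G_N$ with $|f|\le1$, and put
\[
\langle f\rangle_\lambda=\frac1N\sum_{e\in E_N}\int_0^Lf_e(x)\Psi_\lambda(x)\,\dd x,
\]
each edge being given either orientation. Then
\[
\lim_{N\to\infty}\frac1{N(I)}\sum_{\lambda_j\in I}\big|\langle\psi_j,f\psi_j\rangle-\langle f\rangle_{\lambda_j}\big|^2=0.
\]
\end{thm}

\subsubsection*{Integral operators}
Fix $k\ge1$. Given measurable kernels $K_p$ on $[0,L]^2$, indexed by $p\in B_k$, set
\begin{align*}
\langle\psi,K\psi\rangle&=\frac12\sum_{p\in B_k}\int_0^L\!\!\int_0^LK_p(x,y)\,\overline{\psi(x_{b_1})}\,\psi(y_{b_k})\,\dd x\,\dd y,\\
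\langle K\rangle_\lambda&=\frac1N\sum_{p\in B_k}\int_0^L\!\!\int_0^LK_p(x,y)\,\Psi_{\lambda,k}(x,y)\,\dd x\,\dd y.
\end{align*}

\begin{thm}\label{thm:integral}
Assume \emph{\textbf{(EXP)}} and \emph{\textbf{(BST)}}. If $|K_p|\le1$ for all $p\in B_k$, then
\[
\lim_{N\to\infty}\frac1{N(I)}\sum_{\lambda_j\in I}\big|\langle\psi_j,K\psi_j\rangle-\langle K\rangle_{\lambda_j}\big|^2=0.
\]
\end{thm}

\begin{rem}
Our definition of $\langle K\rangle_\lambda$ lifts the points $x_{b_1},y_{b_k}$ to the tree along $p$. The statement in \cite{ISW} uses lifts that preserve their distance. By \textbf{(BST)}, the two conventions agree for all but $o(N)$ paths. By Lemmas~\ref{lem:eigen} and~\ref{lem:green}, each remaining path contributes $O(1/N)$ in either convention, uniformly in $\lambda\in I$. The two statements are therefore equivalent.
\end{rem}

\section{Relations between the metric and discrete graphs}\label{sec:relations}

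\subsection{Spherical functions}

Let $h_0=1$ and $h_n=(q+1)q^{n-1}$ for $n\ge1$. This is the number of non-backtracking paths of length $n$ from a given vertex. Let $\cA_n(v,v')$ be the number of those going from $v$ to $v'$. Adding a step to a path shows that $\cA_1\cA=\cA_2+(q+1)$ and $\cA_n\cA=\cA_{n+1}+q\cA_{n-1}$ for $n\ge2$. Hence, on every $(q+1)$-regular graph,
\begin{equation}\label{e:An}
\cA_n=h_n\Phi_n(\cA),
\end{equation}
where $\Phi_n$ is the polynomial of degree $n$ defined by
\begin{equation}\label{e:rec}
\Phi_0=1,\qquad(q+1)\Phi_1(\mu)=\mu,\qquad q\Phi_{n+1}(\mu)+\Phi_{n-1}(\mu)=\mu\Phi_n(\mu)\quad(n\ge1).
\end{equation}

Let $\nu$ be the spectral measure of $\cA$ on $\ell^2(\T_q)$ at the vector $\delta_o$. The Kesten--McKay law \cite{Kes,McK} says that $\nu$ has a density, positive on $(-2\sqrt q,2\sqrt q)$ and zero outside, and that under \textbf{(BST)} the empirical eigenvalue distribution of $\cA$ on $G_N$ converges weakly to $\nu$.

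Put $P_n=\sqrt{h_n}\,\Phi_n$. On the tree, $P_n(\cA)\delta_o$ is the $\ell^2$-normalized indicator function of the sphere of radius $n$ around $o$. Thus \emph{the polynomials $P_n$ are orthonormal in $L^2(\nu)$}.

\subsection{Eigenfunctions}

When $s(\gamma)\ne0$, let
\[
u_0^\gamma=C_\gamma-\frac{c(\gamma)}{s(\gamma)}S_\gamma,\qquad u_1^\gamma=\frac{S_\gamma}{s(\gamma)}.
\]
These are the unique solutions of \eqref{e:ode} with boundary values $(1,0)$ and $(0,1)$ respectively. The symmetry of $U$ gives $u_0^\gamma(x)=u_1^\gamma(L-x)$. So the continuous functions on $\mathbf G$ that solve \eqref{e:ode} on every edge are exactly the functions
\begin{equation}\label{e:interp}
\psi(x_b)=u_0^\gamma(x)\psi(b^-)+u_1^\gamma(x)\psi(b^+),
\end{equation}
with arbitrary values at the vertices. Differentiating at $x=0$, we find
\begin{equation}\label{e:flux}
\sum_{b:\,b^-=v}\psi_b'(0)-\alpha\psi(v)=\frac{(\cA\psi)(v)-w(\gamma)\psi(v)}{s(\gamma)}.
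\end{equation}

\begin{lem}\label{lem:eigen}
The functions $u_0^\lambda(x)$, $u_1^\lambda(x)$ and $1/\kappa_\lambda$ are bounded for $\lambda\in I$ and $x\in[0,L]$, and $\kappa_\lambda>0$. The vectors
\[
\phi_j=\sqrt{\kappa_{\lambda_j}}\;\psi_j|_{V_N}\qquad(\lambda_j\in I)
\]
are orthonormal eigenvectors of $\cA$, with eigenvalues $\mu_j=w(\lambda_j)$. Under \emph{\textbf{(BST)}}, we have $N(I)/N\to\nu(w(I))>0$.
\end{lem}

\begin{proof}
Since $\int(u_0^\lambda)^2=\int(u_1^\lambda)^2$, the Cauchy--Schwarz inequality gives, for $\lambda\in\overline I$,
\begin{equation}\label{e:kappa}
\kappa_\lambda=(q+1)\int_0^L(u_1^\lambda)^2+w(\lambda)\int_0^Lu_0^\lambda u_1^\lambda\ \ge\ (q+1-2\sqrt q)\int_0^L(u_1^\lambda)^2>0.
\end{equation}
The bounds follow by continuity and compactness of $\overline I$.

By \eqref{e:kirchhoff}, \eqref{e:interp} and \eqref{e:flux}, restriction to the vertices is a bijection from $\ker(H_{\mathbf G_N}-\lambda)$ onto $\ker(\cA-w(\lambda))$. For $\psi,\varphi$ in the first space, inserting \eqref{e:interp} into $\frac12\sum_b\int\overline{\psi_b}\,\varphi_b$ gives
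\[
\langle\psi,\varphi\rangle_{L^2}=(q+1)\langle\psi,\varphi\rangle_{\ell^2}\int_0^L(u_1^\lambda)^2+\langle\psi,\cA\varphi\rangle_{\ell^2}\int_0^Lu_0^\lambda u_1^\lambda=\kappa_\lambda\langle\psi,\varphi\rangle_{\ell^2}.
\]
Distinct $\lambda\in I$ give distinct $w(\lambda)$, hence orthogonal eigenspaces of $\cA$. So the $\phi_j$ are orthonormal, and $N(I)$ is the number of eigenvalues of $\cA$ in $w(I)$. The last claim is then the Kesten--McKay law.
\end{proof}

\subsection{The Green's function}

The next lemma only serves to identify the limit in the theorems. It is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:green}
For $\lambda\in I$, the limit $\cG^{\lambda+\ii0}$ exists pointwise, $\Im\cG^{\lambda+\ii0}(o,o)\neq0$, and
\begin{equation}\label{e:Psi}
2\Psi_{\lambda,k}(x,y)=\frac1{\kappa_\lambda}\sum_{\eps,\eps'\in\{0,1\}}u_\eps^\lambda(x)\,u_{\eps'}^\lambda(y)\,\Phi_{|k-1+\eps'-\eps|}(w(\lambda)).
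\end{equation}
\end{lem}

In particular, by \eqref{e:kappa},
\begin{equation}\label{e:mass}
\Psi_\lambda=\frac1{\kappa_\lambda}\Big((u_0^\lambda)^2+(u_1^\lambda)^2+\frac{2w(\lambda)}{q+1}u_0^\lambda u_1^\lambda\Big),\qquad\int_0^L\Psi_\lambda(x)\,\dd x=\frac2{q+1}.
\end{equation}
Thus $\Psi_\lambda$ is $C^1$ and symmetric about $L/2$. If $U=0$ and $\alpha=0$, it is constant, by the identity $\sin^2X+\sin^2Y+2\cos(X+Y)\sin X\sin Y=\sin^2(X+Y)$.

\section{Proof of the main theorem}\label{sec:proof}

We assume \textbf{(EXP)} and \textbf{(BST)} from now on. Complete the family of Lemma~\ref{lem:eigen} to an orthonormal eigenbasis of $\cA$, still denoted by $(\phi_j)$, with eigenvalues $\mu_j$. For $k\ge1$, $r,t\in\{0,\dots,k\}$ and $p\in B_k$, put
\[
\chi_j^{r,t}(p)=\overline{\phi_j(p_r)}\,\phi_j(p_t)-\frac1N\Phi_{|r-t|}(\mu_j).
\]
Everything will follow from a form of the discrete theorem of \cite{ALM}, which we prove in full.

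\begin{prp}\label{prp:discrete}
For fixed $k,r,t$, and with the supremum taken over functions $a:B_k\to\C$,
\[
\lim_{N\to\infty}\ \sup_{|a|\le1}\ \frac1N\sum_j\Big|\sum_{p\in B_k}a(p)\chi_j^{r,t}(p)\Big|^2=0.
\]
\end{prp}

In \S\ref{sec:reduction} we deduce Theorems~\ref{thm:const} and~\ref{thm:main} from this proposition. The trace estimate is proved in \S\ref{sec:traces}, and the proposition follows in \S\ref{sec:end}.

\subsection{Reduction to a discrete variance}\label{sec:reduction}

For $\lambda_j\in I$, $p\in B_k$ and $x,y\in[0,L]$, set
\[
\Delta_j(p;x,y)=\overline{\psi_j(x_{b_1})}\,\psi_j(y_{b_k})-\frac2N\Psi_{\lambda_j,k}(x,y).
\]
By \eqref{e:interp} and \eqref{e:Psi},
\[
\Delta_j(p;x,y)=\sum_{\eps,\eps'\in\{0,1\}}\frac{u_\eps^{\lambda_j}(x)\,u_{\eps'}^{\lambda_j}(y)}{\kappa_{\lambda_j}}\;\chi_j^{\eps,\,k-1+\eps'}(p).
\]
The four coefficients do not depend on $p$. By Lemma~\ref{lem:eigen} they are uniformly bounded, and $N/N(I)$ is bounded for large $N$. So Proposition~\ref{prp:discrete} gives
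\begin{equation}\label{e:uniform}
\delta_{N,k}:=\sup_{x,y}\ \sup_{|a|\le1}\ \frac1{N(I)}\sum_{\lambda_j\in I}\Big|\sum_{p\in B_k}a(p)\Delta_j(p;x,y)\Big|^2\xrightarrow[N\to\infty]{}0.
\end{equation}

Now take $k=1$. Since each edge carries two bonds,
\[
\langle\psi_j,f\psi_j\rangle-\langle f\rangle_{\lambda_j}=\frac12\int_0^L\sum_{b\in B}f_b(x)\Delta_j(b;x,x)\,\dd x.
\]
Apply the Cauchy--Schwarz inequality in $x$, then \eqref{e:uniform} with $a(b)=f_b(x)$ for each fixed $x$. The variance in Theorem~\ref{thm:main} is seen to be at most $L^2\delta_{N,1}/4$, which tends to zero. Theorem~\ref{thm:const} is a special case, by \eqref{e:mass} and $|E_N|=(q+1)N/2$.

\subsection{Controlling the traces}\label{sec:traces}

On $\ell^2(B)$, consider the reversal $(\iota g)(b)=g(\hat b)$ and the non-backtracking operator
\[
(\cB g)(b)=\sum_{b':\,b'^-=b^+,\ b'\ne\hat b}g(b').
\]
Define $\theta\in(0,1)$ by $\theta^4=1-\beta/4$.

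\begin{lem}\label{lem:gap}
If $\sum_bg(b)=0$, then $\|\cB^\ell g\|\le q^\ell\theta^{2\ell-2}\|g\|$ for all $\ell\ge0$.
\end{lem}

\begin{proof}
Let $\Pi_\pm$ be the orthogonal projection onto the functions that depend only on $b^\pm$, and let $Q_\pm=(q+1)\Pi_\pm-1$. Then $\cB=Q_+\iota$ and $\iota Q_+\iota=Q_-$, so $\|\cB\|\le q$ and $\cB^2=Q_+Q_-$. All these operators preserve the functions of sum zero, and we restrict them to that subspace.

If $(\Pi_-g)(b)=\varphi(b^-)$, then $\varphi$ has sum zero and $(\Pi_+\Pi_-g)(b)=(\cA\varphi)(b^+)/(q+1)$. Hence $\|\Pi_+\Pi_-\|\le1-\beta$ by \textbf{(EXP)}. Write $Q_\pm=(q-1)\Pi_\pm+(2\Pi_\pm-1)$, where $2\Pi_\pm-1$ is unitary. Expanding the product gives
\[
\|\cB^2\|\le(q-1)^2(1-\beta)+2(q-1)+1=q^2-(q-1)^2\beta\le q^2\theta^4,
\]
and the lemma follows.
\end{proof}

Fix $k,r,t$. To $a:B_k\to\C$ we associate the matrix $M$ on $\ell^2(V_N)$ defined by
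\[
\langle\phi,M\varphi\rangle=\sum_{p\in B_k}a(p)\,\overline{\phi(p_r)}\,\varphi(p_t),
\]
and the numbers
\[
\tau_{mn}=\frac1N\Tr\big(M^*P_m(\cA)MP_n(\cA)\big)\qquad(m,n\ge0).
\]

\begin{lem}\label{lem:trace}
There is $C=C(k,q,\beta)$ such that, if $|a|\le1$ and $\sum_pa(p)=0$, then
\[
|\tau_{mn}|\le C\theta^{m+n}+o(1)\qquad(N\to\infty).
\]
For fixed $m,n$, the term $o(1)$ is uniform in $a$.
\end{lem}

\begin{proof}
By \eqref{e:An},
\begin{equation}\label{e:pairs}
N\sqrt{h_mh_n}\;\tau_{mn}=\sum_{p,p'\in B_k}\overline{a(p)}\,a(p')\,\cA_m(p_r,p'_r)\,\cA_n(p_t,p'_t).
\end{equation}
Each of the $Nh_k$ paths $p$ contributes at most $h_kh_mh_n$ in absolute value. This settles the finitely many cases with $m+n\le4k$, so assume that $m+n>4k$.

Call $p$ \emph{good} if the ball of radius $m+n+2k$ around $p_0$ is a tree. By \textbf{(BST)}, only $o(N)$ paths are not good. For good $p$, the sum in \eqref{e:pairs} runs over the paths $p'$ in this tree with $d(p_r,p'_r)=m$ and $d(p_t,p'_t)=n$. Such a $p'$ is disjoint from $p$, since otherwise $m,n\le2k$. The two paths are therefore joined by a unique shortest path, which we call the \emph{bridge}. If it has length $\ell\ge1$ and goes from $p_i$ to $p'_{i'}$, the two distance conditions read
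\begin{equation}\label{e:bridge}
m=|r-i|+\ell+|r-i'|,\qquad n=|t-i|+\ell+|t-i'|.
\end{equation}
Conversely, let $(i,\ell,i')$ satisfy \eqref{e:bridge}. A non-backtracking path of length $\ell$ from $p_i$ to $p'_{i'}$ is the bridge exactly when its first edge is not in $p$ and its last edge is not in $p'$.

For $0\le i\le k$, define a function on bonds by
\[
a_i(b)=\sum_{p:\ p_i=b^-,\ b^+\notin\{p_{i-1},\,p_{i+1}\}}a(p),
\]
where $p_{-1}$ and $p_{k+1}$ are omitted. The scalar product $\langle a_i,\cB^{\ell-1}\iota a_{i'}\rangle$ sums $\overline{a_i(e_1)}\,a_{i'}(\hat e_\ell)$ over all non-backtracking sequences of bonds $(e_1,\dots,e_\ell)$. So
\begin{equation}\label{e:corr}
N\sqrt{h_mh_n}\;\tau_{mn}=\sum_{(i,\ell,i')}\langle a_i,\cB^{\ell-1}\iota a_{i'}\rangle+o(N),
\end{equation}
where the sum runs over the solutions of \eqref{e:bridge} with $\ell\ge1$, of which there are at most $(k+1)^2$. Indeed, a good $p$ contributes equally to \eqref{e:pairs} and to this sum, and any other $p$ contributes to each an amount bounded in terms of $m,n,k,q$.

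Every $p$ occurs in $a_i(b)$ for the same number of bonds $b$, namely $q-1$ if $0<i<k$ and $q$ otherwise. Hence $a_i$ has sum zero. Also $|a_i|\le h_k$, so $\|a_i\|^2\le(q+1)h_k^2N$. Finally, \eqref{e:bridge} gives $m+n-4k\le2\ell\le m+n$. By Lemma~\ref{lem:gap}, each term of the sum in \eqref{e:corr} is at most
\[
(q+1)h_k^2N\,q^{(m+n)/2}\,\theta^{m+n-4k-4}
\]
in absolute value. Since $h_mh_n\ge q^{m+n}$, the lemma follows.
\end{proof}

\subsection{End of the proof}\label{sec:end}

We now prove Proposition~\ref{prp:discrete}. Let $d=|r-t|$. Each non-backtracking path of length $d$ occurs as the segment from $p_r$ to $p_t$ for exactly $h_k/h_d$ paths $p\in B_k$. By \eqref{e:An}, this gives $\sum_p\overline{\phi_j(p_r)}\phi_j(p_t)=h_k\Phi_d(\mu_j)$, that is, $\sum_p\chi_j^{r,t}(p)=0$. After subtracting from $a$ its mean and dividing by $2$, we may thus assume that $|a|\le1$ and $\sum_pa(p)=0$. Then
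\[
\sum_pa(p)\chi_j^{r,t}(p)=\langle\phi_j,M\phi_j\rangle.
\]

For an integer $T\ge1$, consider the polynomial
\[
F_T(\mu,\mu')=\bigg(1-\Big(\frac{\mu-\mu'}{2q+2}\Big)^2\bigg)^T=\sum_{m,n\le2T}F_{mn}\,P_m(\mu)P_n(\mu').
\]
It takes values in $[0,1]$ on the square $[-q-1,q+1]^2$, which contains every pair $(\mu_j,\mu_{j'})$, and it equals $1$ on the diagonal. Therefore
\[
\frac1N\sum_j|\langle\phi_j,M\phi_j\rangle|^2\le\frac1N\sum_{j,j'}F_T(\mu_j,\mu_{j'})\,|\langle\phi_j,M\phi_{j'}\rangle|^2=\sum_{m,n\le2T}F_{mn}\,\tau_{mn},
\]
where the equality comes from computing $\tau_{mn}$ in the basis $(\phi_j)$. Lemma~\ref{lem:trace}, the Cauchy--Schwarz inequality and the orthonormality of the $P_n$ now yield
\[
\limsup_{N\to\infty}\ \sup_a\ \frac1N\sum_j|\langle\phi_j,M\phi_j\rangle|^2\le C\sum_{m,n\le2T}|F_{mn}|\,\theta^{m+n}\le\frac C{1-\theta^2}\,\|F_T\|_{L^2(\nu\otimes\nu)}.
\]
As $T\to\infty$, $F_T$ tends to zero off the diagonal of the square. The diagonal is $\nu\otimes\nu$-null because $\nu$ has no atoms. So the right-hand side tends to zero by dominated convergence. This proves Proposition~\ref{prp:discrete}, and with it Theorems~\ref{thm:const} and~\ref{thm:main}.\qed

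\section{The case of integral operators}\label{sec:integral}

Theorem~\ref{thm:integral} needs no further estimate. By definition,
\[
\langle\psi_j,K\psi_j\rangle-\langle K\rangle_{\lambda_j}=\frac12\int_0^L\!\!\int_0^L\sum_{p\in B_k}K_p(x,y)\Delta_j(p;x,y)\,\dd x\,\dd y.
\]
Apply the Cauchy--Schwarz inequality in $(x,y)$, then \eqref{e:uniform} with $a(p)=K_p(x,y)$. The variance is at most $L^4\delta_{N,k}/4$, which tends to zero.\qed

\appendix
\section{The Green's function of the tree}\label{app}

We prove Lemma~\ref{lem:green}. The computation goes back to \cite{Car}; see also \cite{Pan} and \cite[Appendix A]{ISW}. Let $\gamma=\lambda+\ii\eta$, with $\lambda\in I$ and $\eta>0$ small enough that $s(\gamma)\ne0$.

\subsection{Values at the vertices}

The function $g=\cG^\gamma(\cdot,o)$ is continuous and square integrable, and solves \eqref{e:ode} on every edge. The left-hand side of \eqref{e:flux} for $g$ equals $-1$ at $o$ and vanishes at the other vertices. Since $H_{\mathbf T_q}$ commutes with the automorphisms of the tree, the value $g(v)=g_n$ depends only on $n=d(o,v)$, and not on $o$. So \eqref{e:flux} gives
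\begin{equation}\label{e:g}
(q+1)g_1-w(\gamma)g_0=-s(\gamma),\qquad qg_{n+1}+g_{n-1}=w(\gamma)g_n\quad(n\ge1).
\end{equation}
In particular, $(g_n)$ is not the zero sequence. By \eqref{e:interp} and the linear independence of $u_0^\gamma,u_1^\gamma$, square integrability of $g$ implies $\sum_nq^n|g_n|^2<\infty$.

The roots of $q\zeta^2-w(\gamma)\zeta+1=0$ have product $1/q$. Square summability therefore forces one root $\zeta$ to have modulus less than $q^{-1/2}$, and
\[
g_n=g_0\zeta^n,\qquad g_0=\frac{s(\gamma)}{w(\gamma)-(q+1)\zeta}.
\]
As $\eta\downarrow0$, the two roots tend to distinct non-real numbers, because $|w(\lambda)|<2\sqrt q$. Being continuous in $\eta$, the root $\zeta$ converges to one of them. Hence every $g_n$ converges, and the limit of $g_0$ is not real. Take imaginary parts in the limit of \eqref{e:g} and compare with \eqref{e:rec}. For all vertices $v,v'$, we obtain
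\begin{equation}\label{e:vertices}
\Im\cG^{\lambda+\ii0}(v,v')=\Phi_{d(v,v')}(w(\lambda))\,\Im\cG^{\lambda+\ii0}(o,o).
\end{equation}

\subsection{Values inside the edges}

Let $D^\gamma$ be the Green's function with Dirichlet conditions at all vertices. It vanishes unless both points lie inside the same edge, and
\[
D^\gamma(x_b,y_b)=s(\gamma)\,u_1^\gamma(\min(x,y))\,u_0^\gamma(\max(x,y)).
\]
In each variable, $\cG^\gamma-D^\gamma$ solves \eqref{e:ode} on every edge. Applying \eqref{e:interp} twice along a non-backtracking path $p$ of length $k$, we get
\[
\cG^\gamma(x_{b_1},y_{b_k})=D^\gamma(x_{b_1},y_{b_k})+\sum_{\eps,\eps'\in\{0,1\}}u_\eps^\gamma(x)\,u_{\eps'}^\gamma(y)\,\cG^\gamma(p_\eps,p_{k-1+\eps'}).
\]
As $\eta\downarrow0$, the functions $D^\gamma$, $u_0^\gamma$ and $u_1^\gamma$ have real limits. Taking imaginary parts and using \eqref{e:vertices} gives \eqref{e:Psi}.\qed

\end{document}
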